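\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ki}{k_{\infty}}
\newcommand{\un}{\mathbf{n}}
\newcommand{\dg}{\mathbf{a}}
\newcommand{\wg}{\mathfrak{g}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The metaplectic Ramanujan bound over function fields]{A short proof of the metaplectic Ramanujan conjecture over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Altu\u{g} and Tsimerman on the Fourier coefficients of half-integral weight cusp forms over $\F_p[T]$. The Cauchy--Schwarz inequality bounds the $D$'th coefficient by a finite sum of Sali\'e sums. This sum is a quadratic twist of a single compactly supported function on $PGL_2$, independent of $D$, and the Riemann hypothesis estimates it. Theta lifts, the Shimura correspondence and Waldspurger's formula are not used. The bound is effective, and holds for every square-integrable metaplectic function, in every depth, and for $D$ of even or odd degree.
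\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fourier coefficients in half-integral weight: History}

This paper is concerned with one question.

\emph{How large can the Fourier coefficient of a half-integral weight cusp form be at a square-free index?}

The answer governs the representation of integers by ternary quadratic forms, and over $\mathbb{Q}$ it has been sought in two ways. Iwaniec \cite{I1} and Duke \cite{Du} used positivity to pass to sums of Sali\'e sums, and obtained a power saving by estimating these directly. Alternatively, Waldspurger's formula \cite{Wa} expresses the square of the coefficient through a central $L$-value, so that the optimal bound follows from the Lindel\"of hypothesis.

Over $\F_p(T)$, where the Riemann hypothesis is known, Altu\u{g} and Tsimerman \cite{AT} obtained the optimal bound by the second method. Most of their work goes into a Waldspurger type formula. They construct theta kernels from the Weil representation, compute the Shimura and Maass--Shintani lifts following \cite{KS}, and appeal to Howe duality, multiplicity one and the cuspidality of theta lifts. Theirs is the only proof of this bound that we know. The later formulas of Baruch--Mao \cite{BM}, Qiu \cite{Q} and Chai--Qi \cite{CQ} concern number fields and also rest on the theta correspondence, while the function field formula of Chuang--Wei \cite{CW} concerns toric periods.

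To state the theorem, let $p\equiv1\pmod 4$ be prime, and put $R=\F_p[T]$, $k=\F_p(T)$, $\varpi=T^{-1}$, $\ki=\F_p((\varpi))$ and $\Oo=\F_p[[\varpi]]$. The double cover $\widetilde{SL}_2(\ki)$ has splittings $\eta$ over $SL_2(R)$ and $\iota$ over $SL_2(\Oo)$, which are recalled in \S\ref{met}. A \emph{metaplectic function of level $N$ and depth $h$} is a function $F$ on $\widetilde{SL}_2(\ki)$ which changes sign under the central element $(1,-1)$, is left invariant under $\eta(\Gamma)$, where
\[\Gamma=\left\{\mat abcd\in SL_2(R):N\mid c\right\},\]
and is right invariant under $\iota\mat abcd$ whenever $\mat abcd\in SL_2(\Oo)$ and $c\in\varpi^h\Oo$. Write $\un(x)=\mat1x01$ and $\dg(t)=\mat t00{t^{-1}}$. With $\psi$ the standard character of $\ki/R$, the Fourier coefficients of $F$ are
\[F_D(t)=\int_{\ki/R}F\big((\un(x)\dg(t),1)\big)\,\psi(-Dx)\,dx .\]
A \emph{cuspidal metaplectic form} of depth $0$ or $1$ is a cuspidal $F$ which is an eigenfunction of a certain operator at $\infty$. Its Fourier--Whittaker coefficients $\lambda_F(D)$ are defined by
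\begin{equation}\label{whit}
F_D(t)=\lambda_F(D)\,(D,t)_\infty\,\widetilde W(Dt^2),
\end{equation}
where $\widetilde W$ is the Whittaker function of \cite[\S2]{AT}. In both depths it is normalized so that $|\widetilde W(y)|=1$ when $|y|=p^{-2}$, and we need nothing else about it.

\begin{thm}[Altu\u{g}--Tsimerman {\cite[Theorem 1.6]{AT}}]\label{main}
Suppose $F$ is a cuspidal metaplectic form of level $N$ whose depth is $0$ or $1$, and let $\epsilon>0$. There is an effective constant $C_{F,\epsilon}$ such that
\[|\lambda_F(D)|\le C_{F,\epsilon}\,|D|^{-1/2+\epsilon}\]
for every square-free $D$ of even degree coprime to $N$.
\end{thm}

We prove the following stronger statement. Here $\|F\|$ is the norm in $L^2(\Gamma\backslash SL_2(\ki))$, and $SL_2(\Oo)$ has measure $1$.

\begin{thm}\label{general}
Let $F$ be a square-integrable metaplectic function of level $N$ and depth $h\ge0$, and let $\nu\ge2$ and $\epsilon>0$. If $D$ is square-free and coprime to $N$, and $|Dt^2|=p^{-\nu}$, then
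\[|F_D(t)|\le C\,\|F\|\,|D|^{-1/2+\epsilon},\]
where $C$ is effective and depends only on $p,N,h,\nu$ and $\epsilon$.
\end{thm}

The proof starts as in the first method and ends as in the second. We bound $|F_D(t)|^2$ by the norm of a compactly supported Poincar\'e series, which is a finite sum of Sali\'e sums. We then identify this sum with a combination of the twisted sums
\begin{equation}\label{period}
\Per_{D,i}(f)=\sum_{j\bmod D}\leg jD f\big(\un(j/D)\,\dg(T^{-i})\big),\qquad 0\le i<\deg D,
\end{equation}
for one function $f$ on $PGL_2(\ki)$ that does not depend on $D$. Finally we show that $\Per_{D,i}(f)\ll|D|^{1/2+\epsilon}$. The only deep input is the Riemann hypothesis (Theorem \ref{RH}), which \cite{AT} also requires.

The ingredients have classical sources. The first step is the positivity argument of \cite{I1}. Lemma \ref{salie} is the analogue of an identity of Kohnen \cite[Proposition 5]{Ko}; see \cite{To,AAW} for related evaluations by Gauss sums. Sums over roots of quadratic congruences are read as values of Poincar\'e series in \cite{DFI}, among other places. The closest precedents for the comparison as a whole are Iwaniec's proof of Waldspurger's theorem \cite{I2} and Jacquet's relative trace formula \cite{J}. Those works aim at an identity for individual eigenforms, and so must separate the spectrum on both sides. What we add is the observation that over $\F_p[T]$ one explicit test function already gives the optimal upper bound. No spectral decomposition or Hecke operator is then needed on the metaplectic group, and we never have to know which form on $PGL_2$ corresponds to $F$.

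In \S\ref{forms} we fix notation and collect some facts about automorphic functions. In \S\ref{lind} we bound the sums \eqref{period}. Sali\'e sums are evaluated in \S\ref{sal}, and \S\ref{ineq} proves the inequality that replaces Waldspurger's formula. The theorems are deduced in \S\ref{proof}, and \S\ref{ex} contains an example. Appendix \ref{gauss} computes the Gauss sums used along the way.

\section{Automorphic and Metaplectic Functions}\label{forms}

\subsection{Notation}

For $x=\sum x_jT^j\in\ki^\times$ let $\deg x$ and $\sgn x$ be the degree and the leading coefficient, and let $|x|=p^{\deg x}$. Put $U^{(\ell)}=1+\varpi^\ell\Oo$ for $\ell\ge1$. The character
\[\psi(x)=\exp(2\pi\sqrt{-1}\,x_{-1}/p)\]
is trivial on $R+\varpi^2\Oo$; it is the character $e(T^2x)$ of \cite{AT}. We normalize $dx$ so that $\ki/R$ has measure $1$, and then $y\Oo$ has measure $p|y|$. A bar denotes a multiplicative inverse to the modulus at hand. Throughout, $D$ is square-free and $\chi(n)=\leg nD$ is the Jacobi symbol.

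\subsubsection{Quadratic symbols and Gauss sums}

Since $-1$ is a square in $\F_p$, the Hilbert symbol at $\infty$ is
\[(\alpha,\beta)_\infty=\leg{\sgn\alpha}p^{\deg\beta}\leg{\sgn\beta}p^{\deg\alpha}.\]
In particular $(\alpha,\alpha)_\infty=1$. Quadratic reciprocity \cite[Theorem 3.5]{R} says that $\leg ab\leg ba=(a,b)_\infty$ for coprime non-zero $a,b\in R$.

Put $\wg(\alpha)=\leg{\sgn\alpha}p^{\deg\alpha}$. This sign depends only on the square class of $\alpha$, and
\begin{equation}\label{weil}
\wg(\alpha\beta)=\wg(\alpha)\wg(\beta)(\alpha,\beta)_\infty .
\end{equation}
Put $G(c)=\sum_{x\bmod c}\psi(x^2/c)$ for non-zero $c\in R$. The following classical evaluations are proved in Appendix \ref{gauss}.

\begin{lemma}\label{gs}
\begin{enumerate}
\item[(a)] If $|\alpha|p^{2j}\ge p^{-2}$, then $\int_{|s|\le p^j}\psi(\alpha s^2)\,ds=\wg(\alpha)|\alpha|^{-1/2}$.
\item[(b)] $G(c)=\wg(c)|c|^{1/2}$.
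\item[(c)] If $\gcd(d,c)=1$, then $\sum_{x\bmod c}\psi(dx^2/c)=\leg dcG(c)$.
\item[(d)] If $c$ is square-free and $n\in R$, then $\sum_{d\bmod c}\leg dc\psi(dn/c)=\leg ncG(c)$.
\end{enumerate}
\end{lemma}

\subsection{The metaplectic cover}\label{met}

For $g=\mat abcd$ put $\mathsf c(g)=c$ if $c\ne0$, and $\mathsf c(g)=d$ otherwise. The group $\widetilde{SL}_2(\ki)$ consists of pairs $(g,\pm1)$, multiplied using Kubota's cocycle \cite{Ku}
\[\sigma(g_1,g_2)=(\mathsf c(g_1),\mathsf c(g_2))_\infty\,(\mathsf c(g_1),\mathsf c(g_1g_2))_\infty\,(\mathsf c(g_2),\mathsf c(g_1g_2))_\infty .\]
The splittings in the definition of a metaplectic function are as follows. We have $\eta(g)=\big(g,\leg dc\big)$ if $c\ne0$, and $\iota(g)=(g,(c,d)_\infty)$ if $0<|c|<1$. In all other cases the sign is $1$.

Directly from the definition,
\[\sigma(\un(x),g)=\sigma(g,\un(x))=1,\qquad \sigma(\dg(t),g)=\sigma(g,\dg(t))=(\mathsf c(g),t)_\infty.\]
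Conjugation by $\dg(t)$ preserves the square class of $\mathsf c(g)$. Hence, with $g_x=(\un(x)\dg(t),1)$,
\begin{equation}\label{conj}
g_x^{-1}\,(g,\delta)\,g_{x'}=\big(\dg(t)^{-1}\un(-x)\,g\,\un(x')\dg(t),\ \delta\big).
\end{equation}

\subsection{Automorphic functions on $PGL_2$}\label{pgl}

Fix a non-zero $M\in R$ and $\ell\ge1$. Let $\Gamma_0(M)\subset PGL_2(R)$ be the usual congruence subgroup, and let $K(\ell)\subset PGL_2(\Oo)$ be the principal congruence subgroup of level $\varpi^\ell$. Let $\mathcal C=\mathcal C(M,\ell)$ be the space of finitely supported functions on the discrete set
\[Y=\Gamma_0(M)\backslash PGL_2(\ki)/K(\ell).\]
A function $f$ on $Y$ is \emph{cuspidal} if its constant terms
\[f^\tau(g)=\int_{\ki/MR}f(\tau^{-1}\un(x)g)\,dx\qquad(\tau\in PGL_2(R))\]
vanish identically. Let $\mathcal C_0$ be the space of cuspidal functions. Let $\mathcal E\subset\mathcal C$ be the span of the incomplete Eisenstein series
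\[E_{\tau,g_0}(g)=\#\{\gamma\in\un(MR)\backslash\tau\Gamma_0(M):\gamma g\in\un(\ki)\,g_0K(\ell)\},\]
where $\tau\in PGL_2(R)$ and $g_0\in PGL_2(\ki)$. The next lemma is standard, and its first assertion is a special case of a theorem of Harder \cite{H}.

\begin{lemma}\label{split}
All cuspidal functions are supported on one explicit finite set $Y_0\subset Y$, and $\mathcal C$ is the orthogonal direct sum of $\mathcal C_0$ and $\mathcal E$.
\end{lemma}

\begin{proof}
By reduction theory \cite[II.1.6]{S}, every element of $PGL_2(\ki)$ is $\tau^{-1}g$ with $\tau\in PGL_2(R)$ and $g\in\mat{T^i}001PGL_2(\Oo)$ for some $i\ge0$. The function $x\mapsto f(\tau^{-1}\un(x)g)$ is invariant under $MR+T^{i-\ell}\Oo$, which is all of $\ki$ once $i\ge\ell+\deg M$. For such $i$ a cuspidal $f$ therefore vanishes at $\tau^{-1}g$. The remaining $i$ give the set $Y_0$.

Integration over $\Gamma_0(M)\backslash PGL_2(\ki)$ identifies the space of all functions on $Y$ with the dual of $\mathcal C$. By unfolding, the pairing of $f$ with $E_{\tau,g_0}$ is a positive multiple of $f^\tau(g_0)$. So the annihilator of $\mathcal E$ is $\mathcal C_0$. Thus $\mathcal E$ is orthogonal to $\mathcal C_0$ and has codimension $\dim\mathcal C_0$ in $\mathcal C$.
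\end{proof}

\subsection{Hecke operators}

Let $\mathcal M$ be the set of monic polynomials coprime to $M$. Let $\mathcal B$ be the set of non-zero polynomials whose prime factors all divide $M$. Every non-zero polynomial is uniquely $bn$ with $b\in\mathcal B$ and $n\in\mathcal M$. For $n\in\mathcal M$ put
\[T_nf(g)=|n|^{-1/2}\sum_{\substack{n_1n_2=n\\ n_1,n_2\text{ monic}}}\ \sum_{j\bmod n_2}f\big(\mat{n_1}j0{n_2}g\big).\]
By Hecke theory for $GL_2$ \cite{JL}, the space $\mathcal C_0$ has an orthonormal basis of vectors $f$, each lying in a cuspidal automorphic representation $\pi$ of $PGL_2(\mathbb A_k)$ of conductor dividing $M\infty^{2\ell}$. For such a vector $T_nf=\lambda_\pi(n)f$, where $\sum_{n\in\mathcal M}\lambda_\pi(n)|n|^{-s}$ is $L(s,\pi)$ without its factors at $M\infty$.

Write $f\mat yx01=\sum_{a\ne0}f_a(y)\psi(ax)$. Comparing the coefficients of $\psi(bx)$ in $T_nf=\lambda_\pi(n)f$ gives
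\begin{equation}\label{hecke}
f_{bn}(y)=\lambda_\pi(n)|n|^{-1/2}f_b(ny)\qquad(b\in\mathcal B,\ n\in\mathcal M).
\end{equation}
We have $|f_a(y)|\le\sup|f|$. By $K(\ell)$-invariance, $f_a(y)$ depends only on $yU^{(\ell)}$, and it vanishes when $|ay|>p^\ell$.

\section{The Lindel\"of Bound for Twisted Sums}\label{lind}

In this section $D$ is non-constant and coprime to $M$. We use the following theorem of Weil \cite{We}, Drinfeld \cite{Dr} and Deligne \cite{De}. For this formulation see \cite[Th\'eor\`eme VI.10]{L}; the degree is read off from the functional equation.

\begin{thm}[Riemann hypothesis]\label{RH}
Let $\Pi$ be a ramified Hecke character of $k$ of finite order $(d=1)$, or a cuspidal automorphic representation of $GL_2(\mathbb A_k)$ with central character of finite order $(d=2)$. The local factor of $L(s,\Pi)$ at each place $v$ is a product of at most $d$ terms $(1-\beta p^{-s\deg v})^{-1}$ with $|\beta|\le1$. The complete $L$-function is a polynomial in $p^{-s}$ of degree $\deg\mathfrak f-2d$, where $\mathfrak f$ is the conductor of $\Pi$, and its zeros have real part $1/2$.
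\end{thm}

For $n\in\mathcal M$ let $[n]$ be the class of $(n,nT^{-\deg n})$ in the finite group $(R/M)^\times\times U^{(1)}/U^{(\ell)}$. The proof of the next lemma is a form of Littlewood's argument that the Riemann hypothesis implies the Lindel\"of hypothesis. It is short because we can stay to the right of the critical line.

\begin{lemma}\label{lindelof}
Let $\lambda=1$, or $\lambda=\lambda_\pi$ with $\pi$ as in \S\ref{forms}. Let $w$ be a function on $\mathcal B\times\mathcal M$ with $|w|\le1$, such that $w(b,n)$ depends only on $b$, $\deg n$ and $[n]$. Then for $Z\ge1$,
\[\sum_{|bn|\le Z}w(b,n)\,\frac{\chi(n)\lambda(n)}{|n|^{1/2}}\ll_{p,M,\ell,\epsilon}(Z|D|)^\epsilon .\]
\end{lemma}

\begin{proof}
There are $O(Z^\epsilon)$ pairs $(b,\deg n)$. Fix one, and expand $w$ in characters $\omega$ of $[n]$. It suffices to show, for $0<\theta<1$, that the coefficient of $u^i$ in
\[\mathcal L(u)=\sum_{n\in\mathcal M}\omega([n])\chi(n)\lambda(n)\,u^{\deg n}\]
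is $O(|D|^\theta p^{i(1/2+\theta)})$.

The function $\omega([n])\chi(n)$ defines a Hecke character $\xi$ of finite order, ramified at the primes of $D$, with conductor dividing $MD\infty^\ell$. The series $\mathcal L(p^{-s})$ is $L(s,\xi)$ or $L(s,\pi\otimes\xi)$ without its factors at $MD\infty$, and the conductor has degree $O(\deg D)$ in either case. By Theorem \ref{RH}, $\mathcal L$ is a product of $\kappa=O(\deg D)$ factors $1-\alpha u$ with $|\alpha|\le p^{1/2}$.

Write $\log\mathcal L(u)=\sum_{j\ge1}a_ju^j/j$. The factorization gives $|a_j|\le\kappa p^{j/2}$, and the Euler product gives $|a_j|\le2p^j$. Taking a weighted geometric mean, $|a_j|\le2\kappa^{1-\theta}p^{j(1+\theta)/2}$. So on the circle $|u|=p^{-1/2-\theta}$,
\[|\log\mathcal L(u)|\le2\kappa^{1-\theta}\sum_{j\ge1}p^{-j\theta/2}\ll(\deg D)^{1-\theta}.\]
Hence $\mathcal L(u)\ll|D|^\theta$ on this circle, and Cauchy's inequality finishes the proof.
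\end{proof}

\begin{prop}\label{twist}
For $f\in\mathcal C(M,\ell)$ and $0\le i<\deg D$ we have $\Per_{D,i}(f)\ll_{f,\epsilon}|D|^{1/2+\epsilon}$.
\end{prop}

\begin{proof}
By Lemma \ref{split} there are two cases to consider.

\textbf{Case of a cuspidal eigenfunction.} Put $y=T^{-2i}$. By Lemma \ref{gs}(d) and \eqref{hecke},
\[\Per_{D,i}(f)=G(D)\sum_{a\ne0}\chi(a)f_a(y)=G(D)\sum_{|bn|\le p^\ell|D|^2}\chi(b)f_b(ny)\,\frac{\chi(n)\lambda_\pi(n)}{|n|^{1/2}}.\]
Now $|G(D)|=|D|^{1/2}$, and Lemma \ref{lindelof} applies with $w(b,n)=\chi(b)f_b(ny)/\sup|f|$.

\textbf{Case $f=E_{\tau,g_0}$.} Choose the representatives $j$ in \eqref{period} to be divisible by $M$. Suppose $\gamma\in GL_2(R)$ has bottom row $(r,s)$ and determinant $u\in\F_p^\times$. Then $\gamma\,\un(j/D)\dg(T^{-i})$ has determinant $u$ and bottom row
\[\big(rT^{-i},\ (rj+sD)T^i/D\big),\]
and these data determine it modulo $\un(\ki)$. The number of cosets $\un(MR)\gamma$ with given $r,s,u$ that map into $\tau\Gamma_0(M)$ depends only on $u$ and on $(r,s)$ modulo $M$. Summing over $u$, we find that $\Per_{D,i}(f)$ is a fixed finite linear combination of sums
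\[\sum_j\chi(j)\sum_{\gcd(r,s)=1}w(r,s)\,\phi\big(rT^{-i},(rj+sD)T^i/D\big).\]
Here $w$ has period $M$, the function $\phi$ is locally constant with compact support in $\ki^2\setminus\{0\}$, and neither depends on $D$ or $i$.

Remove the coprimality condition by M\"obius inversion, replacing $(r,s)$ by $(\delta r,\delta s)$ with $\delta$ monic. Then change variables from $s$ to $s'=rj+sD$, noting that $s\equiv\bar Ds'\pmod M$. One checks, one prime of $D$ at a time, that the sum of $\chi(j)$ over the solutions of $rj\equiv s'\pmod D$ is $\chi(rs')$. Our sum becomes
\[\sum_\delta\mu(\delta)\sum_{r,s'\ne0}\chi(r)\chi(s')\,w(\delta r,\delta\bar Ds')\,\phi\big(\delta rT^{-i},\delta s'T^i/D\big).\]
Write $w$ and $\phi$ as finite sums of products of functions of one variable. The inner sum then breaks into products of two sums of the shape $\sum_{r\ne0}\chi(r)w_1(r)\phi_1(zr)$, with $z=\delta T^{-i}$ and $z=\delta T^i/D$ respectively. In each of them $w_1$ is bounded and has period $M$, while $\phi_1$ is a fixed locally constant function of compact support on $\ki$.

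Such a $\phi_1$ is invariant under multiplication by some $U^{(\ell')}$, and it restricts $r$ to $|r|\le Z$ with $Z\asymp|z|^{-1}$. Apply Lemma \ref{lindelof} with $\ell'$ in place of $\ell$, with $\lambda=1$, and with weight proportional to $\chi(b)w_1(bn)\phi_1(zbn)(|n|/Z)^{1/2}$ on $|bn|\le Z$. It shows that each of the two sums is $O(|z|^{-1/2-\epsilon}|D|^\epsilon)$. The total is
\[\ll\sum_\delta\big(|D|/|\delta|^2\big)^{1/2+\epsilon}|D|^{2\epsilon}\ll|D|^{1/2+3\epsilon}.\qedhere\]
\end{proof}

\section{Sali\'e Sums and Kohnen's Identity}\label{sal}

Let $\mathcal X$ be the set of matrices
\[X=\mat b{-a}c{-b},\qquad a,b,c\in R,\quad b^2-ac=D^2 .\]
To $X$ we attach the binary form $\det(\mathbf v,X\mathbf v)=cx^2-2bxy+ay^2$, where $\mathbf v=(x,y)^t$. Modulo a prime $P\mid D$ this form is a constant times the square of a linear form, so its non-zero values all have the same Legendre symbol. Call this symbol $W_P(X)$, with $W_P(X)=0$ if the form vanishes modulo $P$. The \emph{genus character} $W_D(X)=\prod_{P\mid D}W_P(X)$ is invariant under conjugation by $SL_2(R)$. Explicitly,
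\begin{equation}\label{genus}
W_D(X)=\leg c{D_1}\leg a{D_0},\qquad D_0=\gcd(c,D),\quad D_1=D/D_0 .
\end{equation}
For $c\ne0$ it depends only on $c$ and $\pm b\bmod c$, and we write it as $W_D(c,b)$. Define the Sali\'e sum
\[S(c)=\sum_{\substack{d\bmod c\\ \gcd(d,c)=1}}\leg dc\psi\Big(\frac{D(d+\bar d)}c\Big).\]

\begin{lemma}\label{salie}
For every non-zero $c\in R$,
\[\wg(D/c)\,|c|^{-1/2}S(c)=\wg(D)\sum_{\substack{b\bmod c\\ b^2\equiv D^2\ (c)}}W_D(c,b)\,\psi(2b/c).\]
\end{lemma}

\begin{proof}
Write $c=D_0c_1$. Since $D$ is square-free, $D_1$ is coprime to $c$. If $\gcd(d,c_1)=1$, then completing the square and using Lemma \ref{gs}(c) gives
\[\sum_{x\bmod c_1}\psi\Big(\frac{D_1(2x-dx^2)}{c_1}\Big)=\leg{D_1d}{c_1}G(c_1)\,\psi\Big(\frac{D_1\bar d}{c_1}\Big).\]
If a prime $P$ divides both $d$ and $c_1$, the left side is zero, as one sees by shifting $x$ by multiples of $c_1/P$. Since $D/c=D_1/c_1$, it follows that
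\[S(c)=\leg{D_1}{c_1}\frac1{G(c_1)}\sum_{x\bmod c_1}\psi\Big(\frac{2Dx}c\Big)\sum_{d\bmod c}\leg d{D_0}\psi\Big(\frac{dD(1-x^2)}c\Big),\]
where $d$ now runs over all residues. Put $e=D(x^2-1)/c_1$. Shifting $d$ by multiples of $D_0$ shows that the inner sum vanishes unless $e\in R$. In that case it equals $|c_1|\leg e{D_0}G(D_0)$, by Lemma \ref{gs}(d).

Put $b=Dx$, which runs once through the multiples of $D_0$ modulo $c$. These include all solutions of $b^2\equiv D^2\pmod c$. We have $a=(b^2-D^2)/c=D_1e$, and $a\in R$ if and only if $e\in R$, because $D_1$ is coprime to $c_1$. By Lemma \ref{gs}(b), therefore,
\[S(c)=|c|^{1/2}\,\wg(D_0)\wg(c_1)\leg{D_1}c\sum_{b^2\equiv D^2\ (c)}\leg a{D_0}\psi(2b/c).\]
By reciprocity $\leg{D_1}c=(c,D_1)_\infty\leg c{D_1}$, and \eqref{genus} produces $W_D(c,b)$. Finally, $\wg(D/c)=\wg(D_1c_1)$, so two applications of \eqref{weil} give
\[\wg(D/c)\,\wg(D_0)\wg(c_1)(c,D_1)_\infty=\wg(D_0)\wg(D_1)(D_0,D_1)_\infty=\wg(D).\qedhere\]
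\end{proof}

\section{A Waldspurger Type Inequality}\label{ineq}

Let $F,N,h,\nu,D,t$ be as in Theorem \ref{general}, and put $m=\max(h,1)$. Consider the compact open subgroup
\[V=\left\{\mat abcd\in SL_2(\Oo):a,d\in U^{(m)},\ c\in\varpi^{2m+\nu}\Oo\right\}\]
and the finite sum
\[\mathcal S=\sum_{\substack{0<|c|\le p^{-2m}|D|\\ N\mid c}}\wg(D/c)\,|c|^{-1/2}S(c)\,\psi(-2D/c).\]

\subsection{The metaplectic Poincar\'e series}

\begin{prop}\label{bessel}
We have
\[|F_D(t)|^2\le\frac{p\,|t|^2\,\|F\|^2}{\vol(V)}\Big(1+|D|^{-1/2}\mathcal S\Big).\]
\end{prop}

\begin{proof}
Elements of $U^{(m)}$ are squares, so $\iota(\kappa)=(\kappa,1)$ for $\kappa\in V$. Also $F$ is right invariant under $\iota(V)$. Let $\Phi((g,\delta))$ equal $\delta$ if $g\in V$, and $0$ otherwise. With $g_x$ as in \eqref{conj}, put
\[Q(g)=\int_{\ki/R}\psi(Dx)\sum_{\gamma\in\Gamma}\Phi\big(g_x^{-1}\eta(\gamma)g\big)\,dx .\]
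Like $F$, this function changes sign under $(1,-1)$ and is invariant under $\eta(\Gamma)$ on the left and $\iota(V)$ on the right. It has compact support modulo $\eta(\Gamma)$. Unfolding gives $\langle F,Q\rangle=\vol(V)F_D(t)$, and in the same way $\|Q\|^2=\vol(V)Q_D(t)$. By the Cauchy--Schwarz inequality,
\[|F_D(t)|^2\le\vol(V)^{-1}\|F\|^2\,Q_D(t).\]
It remains to compute
\[Q_D(t)=\iint_{(\ki/R)^2}\psi(D(x-x'))\sum_{\gamma\in\Gamma}\Phi\big(g_x^{-1}\eta(\gamma)g_{x'}\big)\,dx\,dx'.\]
For $\gamma=\mat abcd$, formula \eqref{conj} shows that the sign of $g_x^{-1}\eta(\gamma)g_{x'}$ is that of $\eta(\gamma)$, and that its matrix is
\begin{equation}\label{entries}
\begin{pmatrix}a-cx&*\\ct^2&cx'+d\end{pmatrix}.
\end{equation}
Note that $\psi(Dx)=1$ for $x\in t^2\Oo$, because $\nu\ge2$.

If $c=0$, the matrix \eqref{entries} lies in $V$ exactly when $\gamma=\un(b)$ and $x\in x'+b+t^2\Oo$. These terms contribute $p|t|^2$.

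The terms with $c\ne0$ fall into double cosets $\un(R)\gamma\un(R)$, indexed by $c$ and $d\bmod c$, with $a\equiv\bar d\pmod c$. Each double coset unfolds the integral to $\ki^2$. Put $z=cx'+d$. Since the determinant is $1$, the upper right entry of \eqref{entries} is $((a-cx)z-1)/(ct^2)$. So the matrix lies in $V$ exactly when
\[|c|\le p^{-2m}|D|,\qquad z\in U^{(m)},\qquad x\in\frac ac-\frac1{cz}+t^2\Oo ;\]
the condition on the upper left entry follows from these. The double coset thus contributes
\[\frac{p|t|^2}{|c|}\leg dc\psi\Big(\frac{D(a+d)}c\Big)\int_{U^{(m)}}\psi\Big(-\frac Dc\Big(z+\frac1z\Big)\Big)\,dz .\]
The map $z\mapsto s=z^{1/2}-z^{-1/2}$, with $z^{1/2}\in U^{(m)}$, is an isometry of $U^{(m)}$ onto $\varpi^m\Oo$, and $z+1/z=2+s^2$. As $|D/c|p^{-2m}\ge1$, Lemma \ref{gs}(a) evaluates the integral as $\psi(-2D/c)\,\wg(D/c)\,|c/D|^{1/2}$. Summing over $d$ and $c$ gives $Q_D(t)=p|t|^2(1+|D|^{-1/2}\mathcal S)$.
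\end{proof}

\subsection{Passage to $PGL_2$}

\begin{prop}\label{transfer}
There are $\ell\ge1$ and $f\in\mathcal C(N^2,\ell)$, depending only on $p$, $N$ and $m$, such that for every square-free $D$ coprime to $N$,
\[\mathcal S=\wg(D)\,\chi(2N)\sum_{0\le i<\deg D}\Per_{D,i}(f).\]
\end{prop}

\begin{proof}
Both sides are empty sums if $D$ is constant, so assume that it is not. By Lemma \ref{salie}, after replacing $b$ by $-b$,
\begin{equation}\label{weyl}
\mathcal S=\wg(D)\sum_{\substack{0<|c|\le p^{-2m}|D|\\ N\mid c}}\ \sum_{\substack{b\bmod c\\ b^2\equiv D^2\ (c)}}W_D(c,b)\,\psi\Big(-\frac{2(b+D)}c\Big).
\end{equation}

We first parametrize the pairs $(c,b\bmod c)$. Fix a set $J$ of representatives modulo $D$, all divisible by $N$. A matrix $X\in\mathcal X$ with $c\ne0$ has eigenvalues $\pm D$. For the eigenvalue $D$ it has a unique primitive eigenvector $(\alpha,r)^t\in R^2$ with $r$ monic. Complete this vector to $\gamma=\mat\alpha*rs\in SL_2(R)$. Then
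\[X=\gamma\mat D{-2j}0{-D}\gamma^{-1}\]
for some $j\in R$. Replacing $\gamma$ by $\gamma\un(q)$ with $q\in R$ replaces $j$ by $j-qD$, so exactly one choice of $\gamma$ gives $j\in J$. We have
\[c=2r(rj+sD),\qquad\frac{b+D}c=\frac\alpha r,\qquad W_D(X)=\chi(2j).\]
These come respectively from multiplying out, from the second row of the eigenvector equation, and from the invariance of $W_D$. Replacing $\gamma$ by $\un(q)\gamma$ replaces $b$ by $b+qc$. So the pairs $(c,b\bmod c)$ correspond bijectively to the pairs $(\un(R)\gamma,j)$ with $\gamma\in SL_2(R)$, $r$ monic, $j\in J$ and $rj+sD\ne0$.

Since $N\mid j$, the condition $N\mid c$ becomes $N\mid rs$. The condition $0<|c|<|D|$ forces $\deg r<\deg D$. Conversely, if $\deg r<\deg D$ and $\chi(j)\ne0$, then $rj+sD\ne0$ automatically. Thus \eqref{weyl} becomes
\begin{equation}\label{unfolded}
\mathcal S=\wg(D)\sum_{0\le i<\deg D}\ \sum_{j\in J}\chi(2j)\sum_\gamma\psi(-2\alpha/r),
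\end{equation}
where $\gamma\in\un(R)\backslash SL_2(R)$ is subject to
\begin{equation}\label{conds}
r\text{ monic of degree }i,\qquad N\mid rs,\qquad|r(rj+sD)|\le p^{-2m}|D| .
\end{equation}

The inner sum is a value of a fixed Poincar\'e series. For $g=\mat ABCE\in PGL_2(\ki)$ put
\[\varphi(g)=\begin{cases}\psi(-2A/C)&\text{if }C^2/\det g\in U^{(1)}\text{ and }|CE/\det g|\le p^{-2m},\\0&\text{otherwise.}\end{cases}\]
This function is locally constant and left invariant under $\un(R)$. Its support consists of the matrices $\un(x)\mat0{-u}1z$ with $x\in\ki$, $u\in U^{(1)}$ and $|z|\le p^{-2m}$, so it is compact modulo $\un(R)$. Define
\[f^\flat(g)=\sum_{\substack{\gamma=\mat\alpha*rs\in\un(R)\backslash PGL_2(R)\\ N\mid rs}}\varphi(\gamma g).\]
Then $f^\flat$ is locally constant and left invariant under the elements of $PGL_2(R)$ that are diagonal modulo $N$, and it has compact support modulo this subgroup. Hence
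\[f(g)=f^\flat\big(\mat N001\,g\,\mat N001^{-1}\big)\]
lies in $\mathcal C(N^2,\ell)$ for some $\ell$. It does not depend on $D$.

Now take $g=\un(j/D)\dg(T^{-i})$. Terms of $f^\flat(g)$ with $r=0$ vanish, and in the others we scale $\gamma$ so that $r$ is monic. For the matrix $\gamma g$ we find
\[\frac AC=\frac\alpha r,\qquad\frac{C^2}{\det\gamma g}=\frac{r^2T^{-2i}}{\det\gamma},\qquad\frac{CE}{\det\gamma g}=\frac{r(rj+sD)}{D\det\gamma}.\]
The middle quantity lies in $U^{(1)}$ exactly when $\deg r=i$ and $\det\gamma=1$. So the non-zero terms are those in \eqref{conds}, and $f^\flat(g)$ is the inner sum of \eqref{unfolded}. Writing $j=Nj'$, we have $f^\flat(g)=f(\un(j'/D)\dg(T^{-i}))$, and the proposition follows.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{proof}

Propositions \ref{transfer} and \ref{twist} give $\mathcal S\ll(\deg D)|D|^{1/2+\epsilon}$. Since $|t|^2=p^{-\nu}|D|^{-1}$, Proposition \ref{bessel} yields
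\[|F_D(t)|^2\ll\|F\|^2\,|D|^{-1+2\epsilon}.\]
This is the bound of Theorem \ref{general}.

A cuspidal metaplectic form has compact support modulo $\eta(\Gamma)$, by the first paragraph of the proof of Lemma \ref{split} applied to $SL_2$. In particular it is square-integrable. If $\deg D$ is even, take $t=T^{-1-\deg D/2}$, so that $\nu=2$. Then $|\lambda_F(D)|=|F_D(t)|$ by \eqref{whit}, and Theorem \ref{main} follows.

\subsection{Effectivity}

All constants above are effective once the explicit function $f$ of Proposition \ref{transfer} has been decomposed as in Lemma \ref{split}. Indeed, the coefficients of its cuspidal part in an orthonormal eigenbasis are at most $\|f\|$. The basis vectors are supported on $Y_0$, which bounds their number and their sup norms.

The decomposition is a finite computation. Fix a monic prime $P\equiv1\pmod M$. Then $(T_Pf_1)^\tau(g)$ is a combination of $f_1^\tau(\mat P001g)$ and $f_1^\tau(\mat100Pg)$ with positive coefficients. So if $f_1\in\mathcal C$ is not cuspidal, each application of $T_P$ raises the greatest height at which some constant term is non-zero, and the functions $T_P^jf_1$ cannot all be supported on $Y_0$. Hence $\mathcal C_0$ is the largest $T_P$-stable space of functions supported on $Y_0$, and linear algebra finds it. Having projected $f$ onto $\mathcal C_0$, we list the countably many $E_{\tau,g_0}$ until the remainder lies in their span. This terminates by Lemma \ref{split}, and the proof is complete. \qed

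\section{An Example}\label{ex}

The genus character is needed in Lemma \ref{salie} because $c$ may share a factor with $D$. Take $p=5$, $D=T$ and $c=T^2$, and let $\zeta=\exp(2\pi\sqrt{-1}/5)$. Both signs $\wg$ equal $1$. The left side of the lemma is the Kloosterman sum
\[\sum_{d\in\F_5^\times}\zeta^{d+1/d}=2+\zeta^2+\zeta^3 .\]
On the right side $b=Tx$ and $a=x^2-1$ with $x\in\F_5$, which gives
\[\sum_{x\in\F_5}\leg{x^2-1}5\zeta^{2x}=1-\zeta-\zeta^4 .\]
The two agree because the fifth roots of unity sum to zero.

\appendix
\section{Gauss Sums}\label{gauss}

\begin{proof}[Proof of Lemma \ref{gs}]
(a) Suppose $|\alpha s^2|\ge1$. For $|u|\le p^{-1}|\alpha s|^{-1}$ we have $|u|<|s|$ and $\psi(\alpha(s+u)^2)=\psi(\alpha s^2)\psi(2\alpha su)$. The last factor is a non-trivial character of $u$, so such $s$ contribute nothing. We are left with the ball $|\alpha s^2|\le p^{-1}$, which by hypothesis lies in the domain of integration.

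If $\deg\alpha$ is even, this ball has measure $|\alpha|^{-1/2}$ and the integrand is $1$ on it. If $\deg\alpha$ is odd, the ball has measure $p^{1/2}|\alpha|^{-1/2}$. By Gauss's evaluation for $p\equiv1\pmod4$, the mean of the integrand is then
\[p^{-1}\sum_{x\in\F_p}\exp\big(2\pi\sqrt{-1}\,(\sgn\alpha)x^2/p\big)=p^{-1/2}\leg{\sgn\alpha}p .\]

(b) If $|x|<|c|$ and $|u|<1$, then $\psi((x+u)^2/c)=\psi(x^2/c)$. Hence $G(c)=\int_{|s|<|c|}\psi(s^2/c)\,ds$, and (a) applies.

(c) and (d). Both identities hold with $x\mapsto\psi(x/c)$ replaced by any primitive additive character of $R/cR$. By the Chinese remainder theorem it is enough to prove this for $c=P^e$. For $e=0$ they are trivial, and for $e=1$ they are the usual properties of the quadratic Gauss sum of a finite field. This settles (d). For (c) with $e\ge2$, shifting $x$ by multiples of $P^{e-1}$ shows that only the $x$ divisible by $P$ contribute. The sum is then $|P|$ times the corresponding sum modulo $P^{e-2}$, and we conclude by induction.
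\end{proof}

\end{document}
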